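\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Bdd}{\mathcal B}
\newcommand{\Cpct}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\DEF}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
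\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\ }

\title{Second cohomology and the stability of homomorphisms between algebras of bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Horv\'ath and Laustsen proved that $(\Bdd(E),\Bdd(X))$ has Johnson's AMNM property for every separable reflexive $X$, provided that $E$ has an uncountable clone system and $\Cpct(E)$ is amenable. We show that amenability can be weakened to $2$-amenability together with a bounded approximate identity. When $E$ is reflexive and has a finite-dimensional decomposition, we show that this weaker condition is also necessary. For $1<p<q<\infty$, the space $\ell_p\oplus\ell_q$ meets the condition exactly when $p\le 2\le q$. For the Tsirelson space $T$ we prove that $(\Bdd(T),\Bdd(T))$ is an AMNM pair, which answers a question of the same authors, and that $(\Bdd(T),\Bdd(X))$ fails to be one for some separable reflexive~$X$.
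\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background, and the statement of the main results}

Is a linear map between Banach algebras that almost preserves products close to one that preserves them exactly? Johnson \cite{Jo88} made this question precise as follows. We write $\cL(E,F)$ for the bounded linear maps between complex Banach spaces, $\Bdd(E)$ for the algebra $\cL(E,E)$, and $\Cpct(E)$ for its ideal of compact operators. For Banach algebras $\sA,\sB$ and $\psi\in\cL(\sA,\sB)$, put
\[
\psi^\vee(a,b)=\psi(ab)-\psi(a)\psi(b),\qquad \DEF(\psi)=\norm{\psi^\vee},
\]
and let $\dist(\psi)$ be the distance from $\psi$ to the set of bounded homomorphisms $\sA\to\sB$, zero included.

\begin{dfn}
We call $(\sA,\sB)$ an \textbf{AMNM pair} if, given $\veps,L>0$, one can find $\delta>0$ such that $\norm\psi\le L$ and $\DEF(\psi)<\delta$ imply $\dist(\psi)<\veps$.
\end{dfn}

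Johnson showed that $(\Bdd(\ell_2),\Bdd(\ell_2))$ is an AMNM pair, and Howey \cite{How00} treated $\ell_p$ for $1<p<\infty$. The most general result of this kind that we know is due to Choi, Horv\'ath and Laustsen. In their terminology, a \textbf{clone system} for $E$ is a bounded family of idempotents $P_i\in\Bdd(E)$ whose ranges are uniformly isomorphic to $E$, with $P_iP_j$ of finite rank whenever $i\ne j$.

\begin{thm}[{\cite[Theorem 1.4]{CHL22}}]\label{t:CHL}
If $\Cpct(E)$ is amenable and $E$ has an uncountable clone system, then $(\Bdd(E),\Bdd(X))$ is an AMNM pair for all separable reflexive $X$.
\end{thm}

One would like to delete the amenability hypothesis. We shall see that this is impossible, and we determine what should replace it. For a Banach $\sA$-bimodule $V$ and $\gamma\in\cL(\sA,V)$, put
\[
\partial\gamma(a,b)=a\gamma(b)-\gamma(ab)+\gamma(a)b .
\]
A \textbf{cocycle} is a bounded bilinear map $c:\sA\times\sA\to V$ satisfying
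\[
a\,c(b,d)-c(ab,d)+c(a,bd)-c(a,b)\,d=0 ,
\]
and a \textbf{primitive} of $c$ is a map $\gamma\in\cL(\sA,V)$ with $\partial\gamma=c$.

\begin{dfn}[See \cite{Pa96}]
A Banach algebra $\sA$ is \textbf{$2$-amenable} if $H^2(\sA,W^*)=0$ for every Banach $\sA$-bimodule $W$; that is, if every cocycle with values in a dual bimodule has a primitive.
\end{dfn}

This is also expressed by saying that $\sA$ has weak bidimension at most one. An amenable algebra is $2$-amenable and has a bounded approximate identity \cite{Jo72}. Hence part (i) of our main theorem contains Theorem~\ref{t:CHL}.

\begin{thm}\label{t:main}
Let $E$ be a Banach space.
\begin{enumerate}
\item Suppose that $E$ has an uncountable clone system, and that $\Cpct(E)$ is $2$-amenable and has a bounded approximate identity. For each $L$ there is a constant $C$ such that
\[
\dist(\psi)\le C\DEF(\psi)
\]
whenever $X$ is separable and reflexive and $\psi:\Bdd(E)\to\Bdd(X)$ is linear with $\norm\psi\le L$.
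\item Suppose that $E$ is reflexive and has a finite-dimensional Schauder decomposition. If $(\Bdd(E),\Bdd(X))$ is an AMNM pair for every separable reflexive $X$, then $\Cpct(E)$ is $2$-amenable.
\end{enumerate}
\end{thm}

For an individual space $X$, geometry can take the place of both the cohomological hypothesis and the reflexivity of $X$.

\begin{dfn}
We say that $E$ is \textbf{anchored in} $X$ if for each $C\ge1$ there are a finite-dimensional subspace $F\subseteq E$ and a closed finite-codimensional subspace $X_0\subseteq X$ with the following property: no operator $u:E\to X$ satisfying $\norm x\le\norm{ux}\le C\norm x$ for all $x\in E$ maps $F$ into $X_0$.
\end{dfn}

\begin{thm}\label{t:anchored}
Let $E$ have a Schauder basis and an uncountable clone system, and let $X$ be a separable Banach space in which $E$ is anchored. For each $L$ there is a constant $C$ such that $\dist(\psi)\le C\DEF(\psi)$ for all linear $\psi:\Bdd(E)\to\Bdd(X)$ with $\norm\psi\le L$.
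\end{thm}

Together these results give a complete answer for spaces with a basis and a clone system.

\begin{cor}\label{c:iff}
Let $E$ have a Schauder basis and an uncountable clone system. Then $(\Bdd(E),\Bdd(X))$ is an AMNM pair for every separable reflexive $X$ if and only if $E$ is non-reflexive or $\Cpct(E)$ is $2$-amenable.
\end{cor}

\begin{proof}
A non-reflexive space embeds in no reflexive $X$, so it is anchored in each of them and Theorem~\ref{t:anchored} applies. If $E$ is reflexive, the basis projections form a bounded approximate identity for $\Cpct(E)$, and Theorem~\ref{t:main} applies.
\end{proof}

\subsection{Examples on both sides of the criterion}

Let $T$ be the Tsirelson space, in the form given by Figiel and Johnson. It has an uncountable clone system \cite[Appendix A]{CHL22}, but $\Cpct(T)$ is not amenable \cite[Corollary 5.8]{BG09}. Whether $(\Bdd(T),\Bdd(T))$ is an AMNM pair was left open in \cite[Remark 1.9]{CHL22}.

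\begin{thm}\label{t:tsirelson}
\leavevmode
\begin{enumerate}
\item $(\Bdd(T),\Bdd(T))$ is an AMNM pair.
\item $\Cpct(T)$ is not $2$-amenable. Hence $(\Bdd(T),\Bdd(X))$ is not an AMNM pair for some separable reflexive $X$.
\end{enumerate}
\end{thm}

The dividing line can also be located among classical spaces.

\begin{thm}\label{t:lplq}
Let $1<p<q<\infty$ and $E=\ell_p\oplus\ell_q$. Then $(\Bdd(E),\Bdd(X))$ is an AMNM pair for every separable reflexive $X$ if and only if $p\le2\le q$.
\end{thm}

For $p<2<q$ the algebra $\Cpct(\ell_p\oplus\ell_q)$ is not amenable \cite[Section 6]{GJW94}. So Theorem~\ref{t:main}(i) is strictly stronger than Theorem~\ref{t:CHL}.

\begin{rem}
We do not know whether the decomposition hypothesis can be removed from Theorem~\ref{t:main}(ii). For non-reflexive $X$ we prove nothing beyond Theorem~\ref{t:anchored}.
\end{rem}

\subsection{Remarks on the proofs, and on related work}

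The link between second cohomology and perturbations is classical; see for instance \cite{RT77}. The iteration behind Theorem~\ref{t:main}(i) follows the scheme of \cite[Theorem 3.1]{Jo88}. There and in \cite{CHL22}, each step is an average over an approximate diagonal. We have no diagonal. Instead we dilate $\psi$ to a true representation, by a rescaled Stinespring-type construction, and realize $\psi^\vee$ as a corner of a true cocycle. Lemma~\ref{l:clone} and Section~\ref{ss:extend} adapt arguments from \cite[Section 3]{CHL22}.

For the converse, a cocycle defines a square-zero extension of $\Cpct(E)$. We represent this extension on spaces where every operator is, in a weak sense, close to a multiplication. These are module versions of Gluskin's random spaces \cite{Gl81}. The idea of using such spaces to obtain few operators, and homomorphisms out of $\Bdd(X)$, is due to Szarek \cite{Sz86} and Mankiewicz \cite{Ma89}.

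Theorem~\ref{t:anchored} starts from Eidelheit's classical device of recovering a module from a rank-one idempotent. The local argument showing that $T$ is anchored in itself is of the kind used in \cite{DFKO07,FR09}.

Theorem~\ref{t:main} may be compared with Roydor's theorem \cite{Ro26} that a $C^*$-algebra is Ulam stable with respect to von Neumann algebras exactly when it is nuclear. The exact condition there is amenability itself, whereas here it is strictly weaker.

\section{Definitions and preliminary results}

\subsection{Conventions}

For $x\in E$ and $g\in E^*$, the operator $y\mapsto g(y)x$ is written $x\otimes g$. Multilinear estimates written with $O(\cdot)$ are norm estimates, with the variables ranging over unit balls. Since $\dist(\psi)\le\norm\psi$, an inequality $\dist(\psi)\le C\DEF(\psi)$ for $\norm\psi\le L$ need only be proved for small positive defect.

Suppose that $s$ lies in a unital Banach algebra, with $\norm s\le L$ and $\norm{s^2-s}\le\delta\le 1/8$. The binomial series then gives an idempotent
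\begin{equation}\label{e:idem}
\tfrac12+(s-\tfrac12)\bigl(1+4(s^2-s)\bigr)^{-1/2}=s+O(\delta),
\end{equation}
where the implied constant depends only on $L$.

\subsection{Cocycles with values in dual bimodules}

\begin{lem}\label{l:uniform}
Let $\sA$ be $2$-amenable and let $R\ge1$. There is $K$ such that, whenever both actions on a bimodule $W$ have norm at most $R$, each cocycle $c$ with values in $W^*$ has a primitive of norm at most $K\norm c$.
\end{lem}

\begin{proof}
Otherwise there are such bimodules $W_n$ and cocycles $c_n$ of norm one whose primitives all have norm exceeding $n$. Then $(c_n)$ is a cocycle with values in $(\bigoplus_{\ell_1}W_n)^*$ that has no primitive.
\end{proof}

We shall use three standard facts.
\begin{itemize}
\item[(H1)] If $\sA$ has a bounded approximate identity, then $2$-amenability need only be tested on \textbf{essential} bimodules $W$, meaning those in which $\sA W\sA$ has dense span \cite[Section 1]{Jo72}.
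\item[(H2)] Let $\sD\subseteq\sA$ be a closed amenable subalgebra and $c$ a cocycle with values in a dual bimodule $V$. There is $\gamma\in\cL(\sA,V)$ such that $c-\partial\gamma$ vanishes whenever one of its arguments lies in $\sD$ \cite{Ly99}.
\item[(H3)] If $E$ is reflexive, then $\Bdd(E)^n$ is a dual $\Cpct(E)$-bimodule. It remains one, isometrically, under any equivalent norm that is lower semicontinuous for the weak operator topology (WOT), since the new unit ball is weak$^*$ closed.
\end{itemize}

\subsection{What a clone system provides}

\begin{lem}\label{l:clone}
Let $E$ have an uncountable clone system. There is a constant $\kappa$ with the following property. Let $X$ be separable, let $q$ be a contraction from $X$ to a normed space, and let $\psi:\Bdd(E)\to\Bdd(X)$ be bounded and linear. If $\DEF(\psi)\le\eta$, and $\norm{q\psi(a)}\le\eta\norm a$ for all $a$ of finite rank, then $\norm{q\psi(a)}\le3\kappa\eta\norm a$ for all $a\in\Bdd(E)$.
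\end{lem}

\begin{proof}
Write $P_i=U_iV_i$, where $V_iU_i=I$, $\norm{U_i}\le1$ and $\norm{V_i}\le\kappa$. For $i\neq j$ the operator $V_iU_j=V_iP_iP_jU_j$ has finite rank. Take $a$ and $x$ in the unit balls of $\Bdd(E)$ and $X$, and put $x_i=\psi(U_i)x$. For $i\ne j$,
\[
\norm{q\psi(aV_i)x_i-q\psi(a)x}\le\kappa\eta,\qquad \norm{q\psi(aV_i)x_j}\le2\kappa\eta .
\]
Thus $\norm{q\psi(a)x}\le3\kappa\eta+\kappa\norm\psi\norm{x_i-x_j}$. The family $(x_i)$ is uncountable and $X$ is separable, so $\inf_{i\ne j}\norm{x_i-x_j}=0$.
\end{proof}

\section{Sufficiency of $2$-amenability}

\subsection{An improving step, by dilation}

\begin{prop}\label{p:stable}
Let $\sA$ be a $2$-amenable Banach algebra and let $L\ge1$. There is $C$ such that $\dist(\psi)\le C\DEF(\psi)$ for every reflexive $X$ and every $\psi\in\cL(\sA,\Bdd(X))$ with $\norm\psi\le L$.
\end{prop}

\begin{proof}
Suppose first only that $\norm\psi\le L+1$ and $0<\delta=\DEF(\psi)\le1$. Put $t=\sqrt\delta$. Let $N=\sA\ptp X$, with $\sA$ acting on the first factor, and define $\mu:N\to X$ by $\mu(b\otimes x)=\psi(b)x$.

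The formula $a\cdot(x,u)=(0,a\otimes x+a\cdot u)$ defines a representation of $\sA$ on $M=X\oplus_1N$. Conjugating it by the isomorphism $(x,u)\mapsto(x+\mu u,tu)$ gives the representation
\[
\pi=\begin{pmatrix}\psi&\pi_{12}\\ \pi_{21}&\pi_{22}\end{pmatrix},\qquad
\begin{aligned}
\pi_{12}(a)(b\otimes x)&=t^{-1}\psi^\vee(a,b)x,\\
\pi_{21}(a)x&=t\,a\otimes x,\\
\pi_{22}(a)u&=a\cdot u-a\otimes\mu u .
\end{aligned}
\]
Here $\norm{\pi_{12}}\le t$, $\norm{\pi_{21}}\le t$ and $\norm\pi\le L+3$.

Let $P$ be the projection of $M$ onto $X$. The map $D(a)=\pi(a)P-P\pi(a)$ is a derivation of norm at most $t$. Hence $c(a,b)=-D(a)D(b)$ is a cocycle of norm at most $\delta$. Its top left entry is $\pi_{12}(a)\pi_{21}(b)=\psi^\vee(a,b)$.

Regard $c$ as taking values in the dual bimodule $\cL(M,M^{**})=(M\ptp M^*)^*$. By Lemma~\ref{l:uniform} it has a primitive $\Gamma$ with $\norm\Gamma\le K\delta$, where $K$ depends only on $\sA$ and $L$. As $X$ is reflexive, $M^{**}=X\oplus_1N^{**}$, so the entry $\gamma=\Gamma_{11}$ maps $\sA$ into $\Bdd(X)$. The top left entry of the equation $\partial\Gamma=c$ reads
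\[
\psi(a)\gamma(b)-\gamma(ab)+\gamma(a)\psi(b)+\pi_{12}(a)^{**}\Gamma_{21}(b)+\Gamma_{12}(a)\pi_{21}(b)=\psi^\vee(a,b).
\]
Therefore
\[
(\psi+\gamma)^\vee(a,b)=\pi_{12}(a)^{**}\Gamma_{21}(b)+\Gamma_{12}(a)\pi_{21}(b)-\gamma(a)\gamma(b),
\]
and $\DEF(\psi+\gamma)\le2K\delta^{3/2}+K^2\delta^2$.

Choose $\delta_0\in(0,1]$ such that $2K\delta_0\le1$ and the last bound is at most $\delta/2$ for $\delta\le\delta_0$. Start from a map with $\norm\psi\le L$ and defect $\delta\le\delta_0$, and repeat the correction. The defect at least halves each time, so the corrections have total norm at most $2K\delta\le1$. All iterates thus have norm at most $L+1$, and they converge to a homomorphism within $2K\delta$ of $\psi$.
\end{proof}

\subsection{From compact operators to bounded operators}\label{ss:extend}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $\delta=\DEF(\psi)\le1$. Implied constants depend only on $E$ and $L$. Proposition~\ref{p:stable} gives a homomorphism $\phi_0:\Cpct(E)\to\Bdd(X)$ with $\phi_0=\psi|_{\Cpct(E)}+O(\delta)$. Let $(e_\alpha)$ be a bounded approximate identity for $\Cpct(E)$, and define
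\[
\phi(a)=\lim\nolimits_\alpha\phi_0(ae_\alpha)\qquad(a\in\Bdd(E)).
\]
Limits here are WOT limits along a fixed ultrafilter refining the order filter. Then $\phi$ extends $\phi_0$, and for compact $k$ we have $\phi(a)\phi_0(k)=\phi_0(ak)$ and $\phi_0(k)\phi(a)=\phi_0(ka)$. Taking $k=be_\alpha$ in the first identity shows that $\phi$ is a homomorphism. With $Q=\phi(I)$ we get
\begin{align*}
\psi(a)Q&=\lim\nolimits_\alpha\psi(a)\phi_0(e_\alpha)=\lim\nolimits_\alpha\phi_0(ae_\alpha)+O(\delta)=\phi(a)+O(\delta),\\
Q\psi(a)&=\lim\nolimits_\alpha\phi_0(e_\alpha a)+O(\delta)=Q\phi(a)+O(\delta)=\phi(a)+O(\delta).
\end{align*}
So $\chi=\psi-\phi$ satisfies $\chi(a)Q=O(\delta)$ and $Q\chi(a)=O(\delta)$. It follows that
\[
\chi^\vee(a,b)=\psi^\vee(a,b)+\chi(a)Q\phi(b)+\phi(a)Q\chi(b)=O(\delta).
\]
Also $\chi=O(\delta)$ on $\Cpct(E)$. Lemma~\ref{l:clone}, with $q$ the identity, gives $\norm\chi=O(\delta)$.
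\end{proof}

\section{Necessity of $2$-amenability}

\subsection{Modules with few operators}

Let $\sC\neq0$ be a finite-dimensional Banach algebra with an identity $1$, and put $\omega=\norm1$. Write $\Lambda_c$ for left multiplication by $c$ on $\sC^n$. Consider a finite family $G=(g_l)$ in $\sC^n$ that includes the $n$ standard vectors $(0,\dots,1,\dots,0)$. Let $X_G$ denote $\sC^n$ with the norm
\[
\norm x_G=\min\Bigl\{\sum\nolimits_l\norm{c_l}: x=\sum\nolimits_lc_lg_l,\ c_l\in\sC\Bigr\}.
\]

\begin{prop}\label{p:gluskin}
There are such families $G_j\subseteq\sC^{n_j}$, for $j\in\mathbb N$, and a homomorphism
\[
\rho:\Bigl(\bigoplus\nolimits_j\Bdd(X_{G_j})\Bigr)_{\ell_\infty}\longrightarrow\sC
\]
such that $\norm\rho\le\omega$ and $\rho((\Lambda_c)_j)=c$ for every $c\in\sC$.
\end{prop}

Put $d=\dim\sC$ and fix a Hilbert norm $|\cdot|$ on $\sC$ with $|1|=1$. We also write $|\cdot|$ for the induced Hilbert norm on $\sC^n$ and for the associated operator norm. Choose $M$, independent of $n$, with $|\Lambda_c|\le M\norm c$ and $\norm c\le M|c|$. Call an operator on $\sC^n$ \textbf{$\eta$-negligible} if it has the form $R'+R''$ with $\rank R'\le\eta n$ and $|R''|\le\eta$.

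\begin{lem}\label{l:random}
Given $\eta\in(0,1)$, there are $n$ and $G$ such that for every contraction $R$ on $X_G$, some $c\in\sC$ with $\norm c\le\omega$ makes $R-\Lambda_c$ $\eta$-negligible.
\end{lem}

\begin{proof}
Put $\veps=\eta^{3/2}/(24\sqrt d)$ and $k=\lceil M^2\omega^2/\veps^2\rceil$. Let $n$ be large and $N=n^2$. Take $g_1,\dots,g_N$ independent and uniformly distributed on the Hilbert unit sphere of $\sC^n$, and let $g_{N+1},\dots,g_{N+n}$ be the standard vectors. For a set $S$ of indices put $V_S=\sum_{l\in S}\sC g_l$. All distances in this proof refer to $|\cdot|$.

\step{Discretization}
We have $M^{-1}|x|\le\norm x_G\le M\sqrt n\,|x|$. So every contraction $R$ on $X_G$ satisfies $|R|\le n$, once $n$ is large. Fix an $\veps$-net $\mathcal R$ in $\{R:|R|\le n\}$ with at most $(3n/\veps)^{2d^2n^2}$ elements. Fix also a finite $(\veps/M)$-net $\mathcal N$ in $\{c:\norm c\le\omega\}$, independent of $n$. Call $R_0\in\mathcal R$ bad if $R_0-\Lambda_c$ is $(\eta/2)$-negligible for no $c\in\mathcal N$.

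Suppose that a contraction $R$ violates the conclusion. Then any $R_0\in\mathcal R$ within $\veps$ of $R$ is bad. For $j\le N$ we have $\norm{g_j}_G\le\omega$, so $Rg_j=\sum_lc_{jl}g_l$ with $\sum_l\norm{c_{jl}}\le\omega$. The vector $Rg_j-c_{jj}g_j$ is therefore the mean of a finitely valued random vector of length at most $M\omega$, whose values lie in $\bigcup_{l\ne j}\sC g_l$. The average of $k$ independent copies has mean square error at most $M^2\omega^2/k\le\veps^2$ (Maurey's argument). Hence there are $c_j\in\mathcal N$ and sets $S_j\not\ni j$, each with at most $k$ elements, such that
\begin{equation}\label{e:event}
\dist\bigl((R_0-\Lambda_{c_j})g_j,\,V_{S_j}\bigr)\le3\veps\qquad(j=1,\dots,N).
\end{equation}
The number of possible triples $(R_0,(c_j),(S_j))$ is $\exp O(n^2\log n)$. We now fix one, with $R_0$ bad, and bound the probability of \eqref{e:event}.

\step{A single vector}
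Let $V$ be a fixed subspace of dimension at most $kd$; we may assume that $kd\le\eta n/4$. Since $R_0-\Lambda_{c_j}$ is not $(\eta/2)$-negligible, the operator $P_{V^\perp}(R_0-\Lambda_{c_j})$ has more than $\eta n/4$ singular values exceeding $\eta/2$. So there is a subspace $H$ with $\dim H>\eta n/4$ such that
\[
\dist\bigl((R_0-\Lambda_{c_j})g,V\bigr)\ge\tfrac\eta2|P_Hg|\qquad(g\in\sC^n).
\]
For $g$ uniform on the sphere, the inequality $|P_Hg|^2\le\dim H/(4dn)$ has probability at most $e^{-\dim H/2}$ \cite[Lemma 2.2]{DG03}. By the choice of $\veps$, the displayed distance is at most $3\veps$ with probability at most $e^{-\eta n/8}$.

\step{Independence}
Form a graph on $\{1,\dots,N\}$ by joining $j$ to each member of $S_j$ in this set. Every subgraph has average degree at most $2k$, so the graph is $(2k+1)$-colourable. It therefore has an independent set $I$ of size at least $N/(2k+1)$. Condition on $(g_l)_{l\notin I}$. For $j\in I$ the spaces $V_{S_j}$ are then fixed, and the inequalities in \eqref{e:event} are independent. Thus \eqref{e:event} has probability at most $\exp(-\eta n^3/(16k+8))$. For large $n$, the sum of these bounds over all triples is less than $1$.
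\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gluskin}]
Apply Lemma~\ref{l:random} with $\eta=2^{-j}$ to obtain $n_j$ and $G_j$. Fix a free ultrafilter $\cU$ on $\mathbb N$. Call a sequence $(R_j)$ null if, for each $\eta>0$, the operator $R_j$ is $\eta$-negligible for $\cU$-almost all $j$. The null sequences form an algebra, which is stable under multiplication by $(\Lambda_c)_j$ on either side. Moreover $(\Lambda_c)_j$ is null only if $c=0$, because $|\Lambda_cx|=|c||x|$ on the $n_j$-dimensional subspace $(\mathbb C1)^{n_j}$.

Given a bounded sequence $(R_j)$, apply the lemma to each nonzero term after normalizing, and take the $\cU$-limit of the resulting elements of $\sC$. This gives $c$ such that $\norm c\le\omega\sup_j\norm{R_j}$ and $(R_j-\Lambda_c)$ is null. By the previous paragraph $c$ is unique, and $\rho((R_j))=c$ defines a homomorphism.
\end{proof}

\subsection{Recovering a primitive from a nearby homomorphism}

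\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Let $P_k$ be the partial sum projections of the decomposition. After renorming $E$ we may assume that $\norm{P_k}=1$. Put $\sA=\Cpct(E)$ and $\sA_k=P_k\sA P_k$. Since $E$ is reflexive, $(P_k)$ is an approximate identity for $\sA$, and $\bigcup_k\sA_k$ is dense in $\sA$.

\step{Step 1: a uniform form of the hypothesis}
We claim that for each $\veps>0$ there is $\delta>0$ with the following property. If $X$ is separable and reflexive, and $\psi:\sA\to\Bdd(X)$ has $\norm\psi\le2$ and $\DEF(\psi)\le\delta$, then there are a space $X'$ and a homomorphism $\phi:\sA\to\Bdd(X\oplus_2X')$ with $\norm{\phi-\psi\oplus0}\le\veps$.

If not, choose counterexamples $(X_j,\psi_j)$ with $\DEF(\psi_j)\to0$. Extend $\psi_j$ to $\Bdd(E)$ by $a\mapsto\lim_k\psi_j(P_ka)$, a WOT limit along a free ultrafilter. This preserves the norm. It also preserves the defect: in $\psi_j^\vee(P_ka,P_lb)$ let first $l$ and then $k$ tend to infinity, noting that $P_kaP_lb\to P_kab$ in norm as $l\to\infty$. The AMNM property for the single space $(\bigoplus_jX_j)_{\ell_2}$ now gives a contradiction.

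We fix a small absolute constant $\veps\le1/10$, specified in Step 4. Take the corresponding $\delta$, and put $t=\min(\veps,\delta/2)$.

\step{Step 2: bimodules of finite multiplicity}
Let $W$ be an essential bimodule and $c$ a cocycle with values in $W^*$. By (H1) it is enough to find a primitive for $c$. We may assume that the actions are contractive and that $\norm c\le1$.

Fix a rank-one idempotent $r=e\otimes f$. For a finite-dimensional subspace $Z\subseteq rWr$, let $W_Z$ be the closed span of the elements
\[
(x\otimes f)\,z\,(e\otimes g)\qquad(x\in E,\ z\in Z,\ g\in E^*).
\]
These spaces form a directed family of sub-bimodules. Their union is dense, because $W$ is essential and $x\otimes g=(x\otimes f)r(e\otimes g)$.

Fix $k$ and $Z$. Let $z_1,\dots,z_m$ be a basis for the span of $\{(x\otimes f)z:x\in P_kE,\ z\in Z\}$. The map
\[
(E^*)^m\to P_kW_Z,\qquad (g_i)\mapsto\sum\nolimits_iz_i(e\otimes g_i),
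\]
has dense range. It is bounded below, since right multiplication by $x\otimes f$ sends the displayed sum to $\sum_ig_i(x)z_i$. So it is an isomorphism. Consequently, for $V=W_Z^*$, the space $VP_k$ is isomorphic to $E^m$ and the space $P_kVP_k$ is finite-dimensional. Let $c_Z$ be the cocycle with values in $V$ obtained from $c$ by restricting functionals.

\step{Step 3: an extension, and its representations}
Let $\sB$ be $\sA\oplus V$ with the norm $2(\norm a+\norm v)$ and the product
\[
(a,v)(b,w)=\bigl(ab,\ aw+vb+t\,c_Z(a,b)\bigr).
\]
The cocycle identity makes $\sB$ a Banach algebra. The map $\sigma(a)=(a,0)$ has norm $2$ and defect at most $2t$.

Put $s=\sigma(P_k)$. Since $(s^2-s)^2=0$, the element $p=3s^2-2s^3$ is an idempotent. Its first coordinate is $P_k$, and $\norm{p-s}\le10t$, so $\norm p\le3$. The space $\sB p$ is an extension of $\sA P_k$ by $VP_k$, and so is separable and reflexive. Likewise $\sC=p\sB p$ is finite-dimensional.

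Apply Proposition~\ref{p:gluskin} to $\sC$. Let $X_j$ be $(\sB p)^{n_j}$ with the norm
\[
\norm x=\inf\Bigl\{\sum\nolimits_l\norm{b_l}:x=\sum\nolimits_lb_lg_l,\ b_l\in\sB p\Bigr\},\qquad\text{where }(g_l)=G_j .
\]
This norm is equivalent to the product norm, so $X_j$ is separable and reflexive. Left multiplication gives a contractive homomorphism $\pi_j:\sB\to\Bdd(X_j)$. The range of $\pi_j(p)$ is $\sC^{n_j}$, and on it $\norm x\le\norm x_{G_j}\le3\norm x$.

\step{Step 4: a primitive on $\sA_k$}
All implied constants in this step are absolute. Step 1 gives homomorphisms $\phi_j$ within $\veps$ of $\pi_j\sigma\oplus0$. The idempotents $Q=\pi_j(p)\oplus0$ and $Q'=\phi_j(P_k)$ differ by $O(\veps)$. So $S=QQ'+(I-Q)(I-Q')$ equals $I+O(\veps)$, is invertible if $\veps$ is small enough, and satisfies $SQ'S^{-1}=Q$. Restricting $S\phi_j(\cdot)S^{-1}$ to the range of $Q$ yields homomorphisms
\[
\theta_j:\sA_k\to\Bdd(X_{G_j}),\qquad\theta_j(a)=\Lambda_{p\sigma(a)p}+O(\veps).
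\]
Then $\theta(a)=\rho((\theta_j(a))_j)$ defines a homomorphism $\sA_k\to\sC$, and
\[
\theta(a)=p\sigma(a)p+O(\veps)=\sigma(a)+O(\veps).
\]
We choose $\veps$ so that this last error is at most $1$.

Write $\theta=(\alpha,\beta)$. Then $\alpha$ is an endomorphism of $\sA_k$ with $\norm{\alpha-\mathrm{id}}\le\frac12$, and $\norm\beta\le\frac12$. So $\alpha$ is an automorphism with $\norm{\alpha^{-1}}\le2$, and $\theta\alpha^{-1}=(\mathrm{id},\beta\alpha^{-1})$ is a homomorphism. By the definition of the product in $\sB$, the map $\gamma_{k,Z}=-t^{-1}\beta\alpha^{-1}$ satisfies
\[
\partial\gamma_{k,Z}=c_Z\ \text{ on }\sA_k\times\sA_k,\qquad\norm{\gamma_{k,Z}}\le1/t .
\]

\step{Step 5: passing to the limit}
The number $t$ does not depend on $k$ or $Z$. Take an ultrafilter refining the order filter on the pairs $(k,Z)$. For $a\in\bigcup_k\sA_k$ and $w\in\bigcup_ZW_Z$, put $\langle\gamma(a),w\rangle=\lim\langle\gamma_{k,Z}(a),w\rangle$. This extends by continuity to a map $\gamma\in\cL(\sA,W^*)$ with $\partial\gamma=c$.
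\end{proof}

\section{Stability for anchored spaces}

\begin{proof}[Proof of Theorem~\ref{t:anchored}]
Let $L\ge1$, $\norm\psi\le L$, and let $\delta=\DEF(\psi)$ be small and positive. Implied constants depend only on $E$, $X$ and $L$. Choose $e\in E$ and $f\in E^*$ with $\norm e=\norm f=f(e)=1$, and put $r=e\otimes f$. By \eqref{e:idem} there are idempotents $P=\psi(r)+O(\delta)$ and $Q=\psi(I)+O(\delta)$. Put $Y=PX$.

\step{Step 1: the dimension of $Y$ is bounded}
For $x\in E$, $g\in E^*$ and $y\in Y$ we have $(e\otimes g)(x\otimes f)=g(x)r$, and so
\begin{equation}\label{e:recover}
\psi(e\otimes g)\psi(x\otimes f)y=g(x)y+O(\delta).
\end{equation}
Choose $g$ to norm $x$. We see that for every unit vector $y\in Y$, the operator $u_yx=2L\psi(x\otimes f)y$ satisfies $\norm x\le\norm{u_yx}\le2L^2\norm x$.

Take $F$ and $X_0$ from the definition of an anchored space, with $C=2L^2$. No $u_y$ maps $F$ into $X_0$, so the linear map $Y\to\cL(F,X/X_0)$ induced by $y\mapsto u_y$ is injective. Hence $\dim Y\le m$, where $m=\dim F\cdot\dim(X/X_0)$ is independent of $\psi$.

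\step{Step 2: an approximate intertwiner}
Define $J:E\ptp Y\to QX$ by $J(x\otimes y)=Q\psi(x\otimes f)y$. As $Q\psi(a)=\psi(a)+O(\delta)$, we have
\begin{equation}\label{e:intertwine}
\psi(a)J=J(a\otimes I_Y)+O(\delta)\qquad(a\in\Bdd(E)).
\end{equation}
By \eqref{e:recover} we also have $\psi(e\otimes g)J=g\otimes I_Y+O(\delta)$.

Expanding $u\in E\ptp Y$ in an Auerbach basis of $Y$ shows that $\norm u\le m\norm{(g\otimes I_Y)u}$ for some $g$ of norm one. Thus $\norm u\le2mL\norm{Ju}$ when $\delta$ is small. In particular, the range $Z$ of $J$ is closed.

\step{Step 3: $Z=QX$}
Let $q:X\to X/Z$ be the quotient map and consider the seminorm $\nu(a)=\norm{q\psi(a)}$. By \eqref{e:intertwine}, the restriction of $q\psi(a)$ to $Z$ is $O(\delta)$. For $b$ and $\xi$ in the unit balls, write $\psi(b)\xi=z+\xi'$ with $z\in Z$ and $\norm{\xi'}\le\nu(b)+\delta$. Applying $q\psi(a)$ gives
\begin{equation}\label{e:submult}
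\nu(ab)\le\nu(a)\nu(b)+O(\delta).
\end{equation}
Next, $\psi(x\otimes g)=Q\psi(x\otimes f)P\psi(e\otimes g)+O(\delta)$, and the product on the right maps into $Z$. So $\nu=O(\delta)$ on the operators of rank one.

Let $S_n$ be the basis projections of $E$, with $S_0=0$. The last two estimates give a number $\eta=O(\delta)$ such that, for all $n$,
\[
\nu(S_{n+1})\le\nu(S_n)+\eta,\qquad\nu(S_n)\le\nu(S_n)^2+\eta .
\]
We may assume that $\eta\le1/6$. If $\nu(S_n)\le2\eta$, then the first inequality gives $\nu(S_{n+1})\le\frac12$, and the second improves this to $\nu(S_{n+1})\le2\eta$. Hence $\nu(S_n)\le2\eta$ for all $n$.

If $a$ has finite rank then $S_na\to a$ in norm, so \eqref{e:submult} gives $\nu(a)=O(\delta)$. By Lemma~\ref{l:clone}, $\nu(I)=O(\delta)$. Thus $\norm{qQ}<1$ for small $\delta$, and Riesz's lemma forces $Z=QX$.

\step{Step 4: the homomorphism}
The formula $\phi(a)=J(a\otimes I_Y)J^{-1}Q$ defines a bounded homomorphism. By \eqref{e:intertwine} and the bound on $J^{-1}$, we have $\phi(a)=\psi(a)Q+O(\delta)=\psi(a)+O(\delta)$.
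\end{proof}

\section{The Tsirelson space}

Let $(t_n)$ be the unit vector basis of $T$. Write $P_S$ for the projection onto the coordinates in $S\subseteq\mathbb N$, and $e_{kl}=t_k\otimes t_l^*$ for the matrix units. We use the following facts from \cite{CS}.
\begin{itemize}
\item[(T1)] The space $T$ is reflexive, and $(t_n)$ is normalized and $1$-unconditional. If $(k_i)$ and $(l_i)$ are strictly increasing and $k_i\le l_i$ for all $i$, then $\norm{\sum\alpha_it_{k_i}}\le\norm{\sum\alpha_it_{l_i}}$.
\item[(T2)] There is $K_0$ such that $\sum_{i=1}^n\norm{x_i}\le K_0\norm{\sum_{i=1}^nx_i}$ whenever $x_1,\dots,x_n$ have disjoint supports contained in $[n,\infty)$.
\end{itemize}
Property (T2) follows from the theorem of Casazza and Odell that the Tsirelson norm is equivalent to its modified version \cite[Chapter V]{CS}.

\subsection{Local domination by $\ell_1$}

For an operator $x$ from a finite-dimensional space $F$ into $T$, let
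\[
\lambda(x)=\inf\{\norm u: u\in\cL(F,\ell_1),\ \norm{xy}\le\norm{uy}\text{ for all }y\in F\}.
\]
For $x\in\Bdd(T)$, let $\lambda_d(x)$ be the supremum of $\lambda(x|_F)$ over the subspaces $F\subseteq T$ of dimension at most $d$. Then $\lambda_d$ is a norm, increasing in $d$, and
\[
\lambda_d(axb)\le\norm a\lambda_d(x)\norm b,\qquad\norm x\le\lambda_d(x)\le\min(d,\rank x)\norm x .
\]
The upper bound comes from an Auerbach basis of $x(F)$.

The norm $\lambda_d$ is WOT lower semicontinuous. Indeed, let a bounded net $x_\alpha$ converge to $x$ in the WOT, and fix $F$ and $\veps>0$. By compactness of the unit sphere of $F$, eventually $\norm{xy}\le\norm{x_\alpha y}+\veps\norm y$ on $F$. Hence eventually $\lambda(x|_F)\le\lambda(x_\alpha|_F)+\veps d$.

\begin{lem}\label{l:lambda}
Put $C_0=2K_0$.
\begin{enumerate}
\item For each $d$ there is $N(d)$ such that $\lambda_d(P_{[N,\infty)})\le C_0$ for all $N\ge N(d)$.
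\item If $(k_i)$ and $(l_i)$ are strictly increasing, then $\sup_d\lambda_d\bigl(\sum_{i\le d}e_{k_il_i}\bigr)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Partition the closed unit polydisc in $\mathbb C^d$ into $N(d)$ sets of sup-diameter at most $1/(3d^2)$. Let $G\subseteq P_{[N,\infty)}T$ have dimension at most $d$. Take an Auerbach basis $(x_j)$ of $G$, and let $h=\sum_j|x_j|$, so that $\norm h\le d$.

The values of $(x_j/h)_j$ partition the support of $h$ into at most $N(d)$ sets $S$. Each $x_j$ lies within $1/(3d)$ of the span of the vectors $P_Sh$. So $G$ is $2$-isomorphic to a subspace of this span. By (T2), the span is $K_0$-isomorphic to a subspace of $\ell_1$. Applying this to $G=P_{[N,\infty)}F$ proves (i).

(ii) Suppose that the supremum is finite. An ultraproduct of the dominating operators gives a space $L_1(\mu)$ and a bounded operator $t_{l_i}\mapsto f_i\in L_1(\mu)$, defined on the closed span of $(t_{l_i})$, such that
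\[
\Bigl\Vert\sum\alpha_it_{k_i}\Bigr\Vert\le\Bigl\Vert\sum\alpha_if_i\Bigr\Vert_1 .
\]
As $T$ is reflexive, $\{f_i\}$ is relatively weakly compact. By the Dunford--Pettis theorem there is $h\in L_1(\mu)$ such that $f_i=f_i'+f_i''$ with $|f_i'|\le h$ and $\norm{f_i''}_1\le1/(2K_0)$ for all $i$. Averaging over signs and using (T2),
\[
\frac n{K_0}\le\mathbb E\,\Bigl\Vert\sum_{n<i\le2n}\pm f_i\Bigr\Vert_1\le\sqrt n\,\norm h_1+\frac n{2K_0}.
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tsirelson}(i)]
Since $T$ has a basis and an uncountable clone system, Theorem~\ref{t:anchored} reduces the proof to showing that $T$ is anchored in itself. Let $C\ge1$. By Lemma~\ref{l:lambda}(ii) with $k_i=l_i=i$, there is a finite-dimensional $F\subseteq T$ with $\lambda(I|_F)>CC_0$. Put $X_0=P_{[N,\infty)}T$, where $N=N(\dim F)$.

Suppose that $\norm x\le\norm{ux}\le C\norm x$ on $T$ and that $u(F)\subseteq X_0$. Then Lemma~\ref{l:lambda}(i) gives $\lambda(I|_F)\le\lambda(P_{[N,\infty)}u|_F)\le CC_0$, a contradiction.
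\end{proof}

\subsection{Cocycles built from a tree of intervals}

\begin{lem}\label{l:tree}
Let $R>0$, $m\ge0$ and $b_0\in\mathbb N$. There is a finite rooted tree of nonempty finite intervals in $\mathbb N$, whose root starts at $b_0$ and whose leaves are singletons of depth $m$, with the following property. Each node $B$ other than a leaf has children $B_1<\dots<B_{2d}$ contained in $B$, where $d=d(B)$, and a positive multiple $\nu_B$ of $\lambda_d$ satisfies
\begin{gather}
\nu_B(I-P_B)\le1,\label{e:out}\\
\nu_B\Bigl(\sum\nolimits_{i\le d}e_{k_il_i}\Bigr)>R\quad\text{whenever }k_i\in B_{2i-1}\text{ and }l_i\in B_{2i}\text{ for all }i\le d.\label{e:in}
\end{gather}
\end{lem}

\begin{proof}
For $m=0$ take $\{b_0\}$. For $m\ge1$, use induction to build trees of height $m-1$ with consecutive roots $B_1<B_2<\cdots$, the first starting at $b_0$. By Lemma~\ref{l:lambda}(ii) and K\"onig's lemma, there is $d$ such that
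\[
\lambda_d\Bigl(\sum\nolimits_{i\le d}e_{k_il_i}\Bigr)>R(b_0+C_0)
\]
for all choices of $k_i\in B_{2i-1}$ and $l_i\in B_{2i}$. Keep the first $2d$ trees. Choose $b_1\ge N(d)$ with $b_1>\max B_{2d}$, and take $B=[b_0,b_1)$ as the new root, with $\nu_B=\lambda_d/(b_0+C_0)$. Then \eqref{e:in} holds. So does \eqref{e:out}, since $I-P_B=P_{[1,b_0)}+P_{[b_1,\infty)}$ and the first summand has rank less than $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tsirelson}(ii)]
By Theorem~\ref{t:main}(ii) we need only prove the first assertion. Suppose that $\Cpct(T)$ is $2$-amenable, and let $K$ be the constant of Lemma~\ref{l:uniform} for contractive actions. Put
\[
C_1=K_0+1,\qquad C_2=\max(24,3C_1),\qquad R=2KC_2 .
\]
Choose an integer $m>4(C_1+KC_2)$, and take the tree of Lemma~\ref{l:tree} with $b_0=2^m$.

\step{The cochains}
For $1\le j\le m$, let $H_j$ be the union of the nodes of depth $j$ that are even-numbered children, and put $h_j=P_{H_j}$. Give each $k\in\mathbb N$ the colour $(1_{H_1}(k),\dots,1_{H_m}(k))\in\{0,1\}^m$. The first $j$ digits of the colour are constant on each node of depth $j$.

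Let $Q_\tau$ be the projection onto the coordinates of colour $\tau$. The nonzero colours occur only in $[2^m,\infty)$, so (T2) gives
\begin{equation}\label{e:colours}
\sum\nolimits_\tau\norm{Q_\tau x}\le C_1\norm x\qquad(x\in T).
\end{equation}
Let $\Phi_j(a)$ be the sum of $Q_\tau aQ_{\tau'}$ over the pairs of colours that agree in their first $j-1$ digits. The map $\Phi_j$ is an average of conjugations by sign changes, so it is contractive. Define
\[
\gamma_j(a)=h_j\Phi_j(a)-\Phi_j(a)h_j\qquad(a\in\Cpct(T)).
\]
Thus $Q_\tau\gamma_j(a)Q_{\tau'}=\pm Q_\tau aQ_{\tau'}$ if $j$ is the first digit at which $\tau$ and $\tau'$ differ, and this block is zero otherwise.

Let $|\veps_j|\le1$ for all $j$. For each $\tau'$, the operator $\sum_j\veps_j\gamma_j(a)Q_{\tau'}$ is a diagonal contraction times $aQ_{\tau'}$. So \eqref{e:colours} yields
\begin{equation}\label{e:sum}
\Bigl\Vert\sum\nolimits_j\veps_j\gamma_j(a)\Bigr\Vert\le C_1\norm a .
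\end{equation}

Now let $B$ have depth $j-1$, and put $y=a-\Phi_j(a)$. Then $P_ByP_B=0$, so $y=(I-P_B)y+P_By(I-P_B)$. By \eqref{e:out}, $\nu_B(y)\le2\norm y\le4\norm a$. Hence $\gamma_j$ differs from the derivation $a\mapsto h_ja-ah_j$ by at most $8\norm a$ in the norm $\nu_B$, and
\begin{equation}\label{e:cob}
\nu_B(\partial\gamma_j(a,b))\le24\norm a\norm b .
\end{equation}

\step{The bimodule}
Give $V=\Bdd(T)^m$ the norm
\[
\norm{(x_j)}_V=\max\Bigl\{\max_j\ \max_{B\text{ of depth }j-1}\nu_B(x_j),\ \ \sup_{|\veps_j|\le1}\Bigl\Vert\sum\nolimits_j\veps_jx_j\Bigr\Vert\Bigr\}.
\]
By (H3) this is a contractive dual bimodule. By \eqref{e:sum} and \eqref{e:cob}, the cocycle $(\partial\gamma_j)_j$ has norm at most $C_2$. So it has a primitive $(\beta_j)_j$ of norm at most $KC_2$, and each $D_j=\gamma_j-\beta_j$ is a derivation.

Write $x_{kl}=t_k^*(xt_l)$ and put $w_j(k)=D_j(e_{k1})_{k1}$. Applying $D_j$ to the identity $e_{k1}=e_{kl}e_{l1}$ gives
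\[
D_j(e_{kl})_{kl}=w_j(k)-w_j(l).
\]
From \eqref{e:sum} and the bound on $(\beta_j)$ we also get
\begin{equation}\label{e:wsmall}
\sum\nolimits_j|w_j(k)|\le C_1+KC_2\qquad(k\in\mathbb N).
\end{equation}

\step{Descending the tree}
We claim that each node $B$ of depth $j-1$ has a child on the whole of which $|w_j|\ge\frac14$. If not, choose $k_i\in B_{2i-1}$ and $l_i\in B_{2i}$ at which $|w_j|<\frac14$. Since $\gamma_j(e_{k_il_i})=-e_{k_il_i}$, the numbers
\[
z_i=\beta_j(e_{k_il_i})_{k_il_i}=-1-w_j(k_i)+w_j(l_i)
\]
have modulus at least $\frac12$. With independent random signs $\veps_i$ and $\veps_i'$,
\[
\sum_iz_ie_{k_il_i}=\mathbb E\,\Bigl(\sum_i\veps_i\veps_i'e_{k_ik_i}\Bigr)\,\beta_j\Bigl(\sum_i\veps_ie_{k_il_i}\Bigr)\Bigl(\sum_i\veps_i'e_{l_il_i}\Bigr).
\]
The three sums in parentheses are contractions by (T1). So the left side has $\nu_B$-norm at most $KC_2$. Multiplying by a diagonal operator of norm at most $2$ gives $\nu_B(\sum_ie_{k_il_i})\le R$, contrary to \eqref{e:in}. This proves the claim.

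Starting at the root and always passing to such a child, we reach a leaf $\{k\}$ with $|w_j(k)|\ge\frac14$ for every $j$. This contradicts \eqref{e:wsmall} and the choice of $m$.
\end{proof}

\section{The spaces $\ell_p\oplus\ell_q$}

Let $1<p<q<\infty$, and put $E_1=\ell_p$, $E_2=\ell_q$ and $E=E_1\oplus_2E_2$. The space $E$ is reflexive and has a basis. It also has an uncountable clone system: take the coordinate projections $P_S\oplus P_S$, where $S$ runs through an uncountable almost disjoint family of infinite subsets of $\mathbb N$. By Corollary~\ref{c:iff}, Theorem~\ref{t:lplq} follows from Propositions~\ref{p:yes} and~\ref{p:no} below.

Write $\sA=\Cpct(E)$ and $\sA_{ij}=\Cpct(E_j,E_i)\subseteq\sA$. We denote by $a_{ij}:E_j\to E_i$ the entries of an operator $a$ on $E$.

\subsection{Exponents separated by $2$}

\begin{prop}\label{p:yes}
If $p\le2\le q$, then $\sA$ is $2$-amenable.
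\end{prop}

\begin{proof}
We first show that each $a\in\sA_{12}$ of finite rank can be written as
\begin{equation}\label{e:xyz}
a=xyz,\qquad x,z\in\sA_{12},\quad y\in\sA_{21},\quad\norm x\norm y\norm z\le C\norm a,
\end{equation}
with $C$ depending only on $p$ and $q$. The space $\ell_q$ has type $2$ and $\ell_p$ has cotype $2$. By Kwapie\'n's theorem \cite{Kw72}, $a=a''a'$ factors through some $\ell_2^n$, with $\norm{a''}\norm{a'}=O(\norm a)$. The spaces $\ell_2^n$ are uniformly complemented in $E_1$ and $E_2$, so there are uniformly bounded maps $J_i:\ell_2^n\to E_i$ and $R_i:E_i\to\ell_2^n$ with $R_iJ_i=I$. Take $x=a''R_2$, $y=J_2R_1$ and $z=J_1a'$.

Now let $c$ be a cocycle with values in $V=W^*$, where $W$ is essential. The subalgebra $\sD=\sA_{11}\oplus\sA_{22}$ is amenable \cite{GJW94}. By (H2) we may assume that $c$ vanishes when either argument lies in $\sD$. For $d\in\sD$, the cocycle identity then gives
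\[
c(da,b)=d\,c(a,b),\qquad c(ad,b)=c(a,db),\qquad c(a,bd)=c(a,b)d .
\]
It also gives $x\,c(y,z)=c(x,y)z$ whenever $xy$ and $yz$ lie in $\sD$. Letting $d$ run through an approximate identity of $\sA_{22}$ or $\sA_{11}$ in the middle identity, we see that $c$ vanishes on $\sA_{12}\times\sA_{12}$ and on $\sA_{21}\times\sA_{21}$.

For any factorization $a=xyz$ with $x,z\in\sA_{12}$ and $y\in\sA_{21}$, put $\gamma(a)=c(x,y)z=x\,c(y,z)$. Then $\gamma(a)\sA_{11}=\gamma(a)\sA_{12}=0$, and for $b\in\sA_{21}$,
\begin{equation}\label{e:primitive}
\gamma(a)b=xy\,c(z,b)=c(a,b),\qquad b\gamma(a)=c(b,x)yz=c(b,a).
\end{equation}
These identities determine $\gamma(a)$. Indeed, the difference $v$ of two candidates annihilates $\sA_{11}$, $\sA_{12}$ and $\sA_{21}$. It then annihilates $\sA_{22}$, which is the closed span of $\sA_{21}\sA_{12}$. So $v\sA=0$, and $v=0$ because $W$ is essential.

Thus $\gamma$ is a well-defined linear map on the finite-rank elements of $\sA_{12}$. It is a $\sD$-bimodule map, and it is bounded by \eqref{e:xyz}. Extend it by continuity to $\sA_{12}$, and by zero to the other three corners. Then $\partial\gamma=c$ on $\sA_{12}\times\sA_{21}$ and on $\sA_{21}\times\sA_{12}$, by \eqref{e:primitive}. On all other pairs of corners both sides vanish. By (H1), $\sA$ is $2$-amenable.
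\end{proof}

\subsection{Exponents on the same side of $2$}

Assume that $p<q<2$. Let $p',q'$ be the conjugate exponents, and put $s=1/p-1/q=1/q'-1/p'$. Let $i_n:E_1\to E_2$ and $j_n:E_2\to E_1$ send the unit vector $e_k$ to $e_k$ for $k\le n$, and to $0$ for $k>n$. Then $\norm{i_n}=1$ and $\norm{j_n}=n^s$.

\begin{lem}\label{l:trace}
The following estimates hold as $n\to\infty$, uniformly over contractions $u,v,w$.
\begin{enumerate}
\item If $u,w:\ell_p\to\ell_q$ and $v:\ell_q\to\ell_p$, then $\tr(uvwj_n)=o(n)$.
\item If $u,w:\ell_q\to\ell_p$ and $v:\ell_p\to\ell_q$, then $\tr(uvwi_n)=o(n^{1-s})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x_1,\dots,x_n\in\ell_a$ write $[x_k]_{a,r}=\norm{(\sum_{k\le n}|x_k|^r)^{1/r}}_a$. We use the Marcinkiewicz--Zygmund theorem \cite{MZ39}. It states that if $1\le a,b<\infty$, and either $r=2$ or $\max(a,b)<r<2$, then
\[
[vx_k]_{b,r}\le C_{a,b,r}\norm v\,[x_k]_{a,r}\qquad\text{for every }v\in\cL(\ell_a,\ell_b).
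\]
Fix $r\in(q,2)$, and define $\theta\in(0,1)$ by $1/r'=(1-\theta)/2+\theta/p'$. Let $v_0:\ell_q\to\ell_p$ be a contraction, let $x_k$ lie in the unit ball of $\ell_q$, and let $y_k\in\ell_{p'}$. Since $[x_k]_{q,r}\le[x_k]_{q,q}\le n^{1/q}$, H\"older's inequality gives
\begin{equation}\label{e:holder}
\sum_{k\le n}|\langle v_0x_k,y_k\rangle|\le[v_0x_k]_{p,r}\,[y_k]_{p',r'}\le Cn^{1/q}\,[y_k]_{p',2}^{1-\theta}\,[y_k]_{p',p'}^{\theta}.
\end{equation}
In both parts the trace equals $\sum_{k\le n}\langle uvwe_k,e_k\rangle$.

(i) Take $v_0=v$, $x_k=we_k$ and $y_k=u^*e_k$. Then $[y_k]_{p',2}=O(n^{1/q'})$ and $[y_k]_{p',p'}\le n^{1/p'}$. So \eqref{e:holder} bounds the trace by $O(n^{1-\theta s})$.

(ii) Take $v_0=w$, $x_k=e_k$ and $y_k=v^*u^*e_k$. Then $[y_k]_{p',2}=O(n^{1/p'})$. Since $\norm{u^*e_k}\le1$ and $2<q'<p'$,
\[
[y_k]_{p',p'}^{p'}\le\sum_{k\le n}\norm{u^*e_k}_{q'}^{q'}\le[u^*e_k]_{q',2}^{q'}=O(n^{q'/p'})=o(n).
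\]
So \eqref{e:holder} bounds the trace by $o(n^{1/q+1/p'})=o(n^{1-s})$.
\end{proof}

\begin{prop}\label{p:no}
If $p<q<2$ or $2<p<q$, then $\sA$ is not $2$-amenable.
\end{prop}

\begin{proof}
Taking adjoints identifies $\Cpct(E^*)$ with the opposite algebra of $\sA$, and $2$-amenability passes to opposite algebras. So we may assume that $p<q<2$. Give $\Bdd(E)$ the equivalent norm
\[
\nu_n(z)=\sup\bigl\{|\tr(xzyF)|:x,y\in\Bdd(E),\ \norm x,\norm y\le1,\ F\in\{j_n,\,n^si_n\}\bigr\}.
\]
By (H3) this makes it a contractive dual $\sA$-bimodule.

Let $\gamma(a)=a_{21}$. Then $\partial\gamma(a,b)=a_{12}b_{21}+a_{21}b_{12}$. For $z=\partial\gamma(a,b)$ we have
\begin{align*}
\tr(xzyj_n)&=\tr(x_{21}a_{12}b_{21}y_{11}j_n)+\tr(x_{22}a_{21}b_{12}y_{21}j_n),\\
\tr(xzyi_n)&=\tr(x_{11}a_{12}b_{21}y_{12}i_n)+\tr(x_{12}a_{21}b_{12}y_{22}i_n).
\end{align*}
By Lemma~\ref{l:trace}, the cocycle $\partial\gamma$ has norm $o(n)$ with respect to $\nu_n$. If $\sA$ were $2$-amenable, Lemma~\ref{l:uniform} would give primitives $\beta_n$ of $\partial\gamma$ whose norm with respect to $\nu_n$ is $o(n)$.

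The map $D=\gamma-\beta_n$ is a derivation, and $P=i_nj_n$ is an idempotent of finite rank. Hence $D(P)=D(P)P+PD(P)$ and $PD(P)P=0$, so that
\[
\tr(D(i_n)j_n)+\tr(D(j_n)i_n)=\tr D(P)=0 .
\]
Since $\gamma(i_n)=i_n$ and $\gamma(j_n)=0$, we obtain
\[
n=\tr(\beta_n(i_n)j_n)+\tr(\beta_n(j_n)i_n)\le\nu_n(\beta_n(i_n))+n^{-s}\nu_n(\beta_n(j_n))=o(n),
\]
a contradiction.
\end{proof}

\end{document}
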